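# Non-Ergodic Level Statistics of the $k$-Body Embedded Gaussian Ensembles for Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spacing distribution of individual members of the $k$-body embedded Gaussian ensembles for $m$ Bosons in $l$ states, for $m\to\infty$ at fixed $k,l\ge2$. We prove that for all $k$ and $l$, almost every member violates Wigner–Dyson statistics. We also prove that non-ergodicity survives when each spectrum is unfolded separately. This holds in the orthogonal ensemble for every $l$, and in the unitary ensemble for $l=2$. For $l=2$ we compute the spacing distribution. It is asymptotically quasi-periodic in $m$, need not converge, and becomes Poissonian for large $k$, up to time-reversal doublets.

## 1. Introduction

The level statistics of complex many-body systems are commonly compared with random-matrix theory (RMT) [1]. The canonical ensembles couple all particles at once, however, while physical forces act between few of them. In the embedded ensembles of Mon and French [2], a random interaction of rank $k$ acts on $m$ particles in $l$ degenerate single-particle states. For Bosons, the matrix dimension can be sent to infinity by letting $m\to\infty$ at fixed $k$ and $l$. Asaga, Benet, Rupp and Weidenmüller [3,4] proved that the ensemble is not ergodic in this dense limit: centroid and width of the spectrum keep fluctuating from member to member. But spectral unfolding removes exactly such quantities. Is the ensemble ergodic once each spectrum has been unfolded, and does it then obey RMT?

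The following is known. (i) Simulations at moderate $m/l$ agree with RMT [5]. (ii) For $l=2$, simulations show overlapping picket fences [3]. (iii) For $l=2$ the classical limit is integrable [6]. Hernández-Quiroz and Benet [7] traced the fences to quantized orbits and a peak at zero spacing to Shnirelman doublets [8], and they observed an unexplained exponential tail at larger $k$. (iv) Recent analytical work concerns the mean level density and averaged correlation functions [9]. To our knowledge, no spacing distribution has been derived in the dense limit for $k\ge2$, and the dependence on $l$, left open in Ref. [3], has not been settled.

In this paper we prove four results for $k\ge2$. Here $P_m$ is the distribution of spectrally unfolded nearest-neighbour spacings of one member.

**(A)** For every $l\ge2$ and in both symmetry classes, $P_m$ almost surely does not converge to the Wigner–Dyson law. For $l\ge3$ level repulsion fails: almost every member has a constant $c>0$ with
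$$\limsup_{m\to\infty}P_m([0,s])\ge cs,\qquad 0<s\le1. \tag{1}$$

**(B)** $P_m$ is not ergodic in the orthogonal ensemble for any $l\ge2$, nor in the unitary ensemble for $l=2$.

**(C)** For $l=2$, $P_m$ is almost surely determined asymptotically by Eq. (15), which is quasi-periodic in $m$. For $k=2$, $P_m$ has no limit with positive probability.

**(D)** For $l=2$, ergodicity is restored if $k\to\infty$ after $m\to\infty$. The spacing density tends to $e^{-s}$ in the unitary case and to $\frac12\delta(s)+\frac14e^{-s/2}$ in the orthogonal case.

The construction of approximate eigenstates on invariant tori follows Colin de Verdière and Popov [10]. Gomes and Hassell [11] varied a parameter to separate such levels, and Sarnak [12] averaged pair counts over parameters. That regular regions should destroy level repulsion is part of the picture of Berry and Robnik [13].

## 2. Definitions

The $m$-Boson space has dimension $N=\binom{l+m-1}{m}$ and the occupation-number basis $|n\rangle$. Let $\mathcal B_\alpha^\dagger$ create the normalized $k$-Boson basis state $\alpha$. We consider
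$$H_v=\binom mk^{-1}\sum_{\alpha,\alpha'}v_{\alpha\alpha'}\,\mathcal B^\dagger_\alpha\mathcal B_{\alpha'},$$
where $v$ is a GOE ($\beta=1$) or GUE ($\beta=2$) matrix with off-diagonal variance one. Up to the prefactor, these are the ensembles BEGOE($k$) and BEGUE($k$) of Ref. [3]. The real vector space $\mathcal V$ of matrices $v$ does not depend on $m$, and a member is a fixed $v$. We write $\mathbb P$ for the Gaussian measure and an overbar for its average. We put $d=l-1$ and $\hbar=1/m$.

For a unit vector $z\in\mathbb C^l$, let $|z,m\rangle$ be the state with all Bosons in the orbital $z$. The classical Hamiltonian is
$$h_v(z)=\langle z,m|H_v|z,m\rangle=\langle z,k|v|z,k\rangle ,$$
a function on the phase space $M=\mathbb{CP}^d$. The $h_v$ are all real polynomials homogeneous of degree $k$ in $z$ and in $z^*$, subject to $h(z^*)=h(z)$ if $\beta=1$. Lower degrees are included since $|z|=1$. Canonical variables are $I_j=|z_j|^2$ and $\theta_j=\arg(z_j/z_l)$, $j\le d$. The invariant probability measure $dz$ is uniform on $\Delta\times\mathbb T^d$, where $\Delta$ is the simplex of actions. We have $N\sim m^d|\Delta|$.

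Let $\mu_v$ be the distribution of $h_v(z)$ under $dz$. A non-constant $h_v$ has finitely many critical values, and $\mu_v$ has no atoms. At regular values in the range of $h_v$, the density $\rho_v(E)$ of $\mu_v$ is positive and continuous in $(E,v)$. We shall see that it is the limiting level density of the member $v$. Spectral unfolding therefore maps the ordered levels $E_i$ to $x_i=N\mu_v((-\infty,E_i])$, and
$$P_m=\frac1{N-1}\sum_{i<N}\delta_{x_{i+1}-x_i},\qquad Y_m(v,s)=P_m([0,s]).$$
We call $P_m$ *ergodic* if the ensemble variance of $\int g\,dP_m$ tends to zero for every bounded continuous $g$. The positive constants $c,C$ may depend on $v$, but not on $m$.

## 3. The Classical Limit

For smooth $f$ on $M$ put $T_f=N\int dz\,f(z)\,|z,m\rangle\langle z,m|$. Then $T_1=1$. Since $T_f$ is a multiplication followed by a projection,
$$\|T_f\psi\|^2\le N\int dz\,|f(z)|^2\,|\langle z,m|\psi\rangle|^2. \tag{2}$$
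A Toeplitz operator is a sequence with a norm-asymptotic expansion $A\sim\sum_j\hbar^jT_{a_j}$. Its principal symbol is $a_0$. We use three standard facts [14].

(a) $T_fT_g\sim\sum_j\hbar^jT_{C_j(f,g)}$, with bidifferential operators $C_j$ and $C_0=fg$. The principal symbol of $i[T_f,T_g]/\hbar$ is the Poisson bracket of $f$ and $g$.

(b) A smooth function of commuting Hermitian Toeplitz operators is Toeplitz, and its principal symbol is the same function of their symbols. Also, $N^{-1}\mathrm{tr}A\to\int a_0\,dz$.

(c) For every Hamiltonian diffeomorphism $\phi$ of $M$ there are unitaries $U$ such that $U^\dagger AU$ is Toeplitz with principal symbol $a_0\circ\phi$.

Moving the creation operators to the right shows that $H_v$ is Toeplitz with principal symbol $h_v$. Likewise, $\hat I_j=\hbar b_j^\dagger b_j$ has principal symbol $I_j$. By (b), the eigenvalue distribution of $H_v$ tends to $\mu_v$.

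We next derive a criterion for doublets. Let $\beta=1$ and let $J$ be a compact interval. Suppose that a smooth real $f$ obeys $f(z^*)=-f(z)$, and that $f^2=1$ near $h_v^{-1}(J)$. We claim that
$$\liminf_{m\to\infty} Y_m(v,s)\ge\tfrac12\mu_v(J)\qquad\text{for all } s>0. \tag{3}$$

Let $\psi$ be a real normalized eigenvector with eigenvalue $E\in J$. Suppose that all symbol coefficients of a Toeplitz operator $B$ vanish in a fixed neighbourhood of $h_v^{-1}(J)$. By (a),
$$B=T_{b_0/(h_v-E)}(H_v-E)+\hbar B',$$
with $B'$ of the same kind. Iteration gives $B\psi=O(\hbar^\infty)$, uniformly in $E$. This applies to $[H_v,T_f]$ and to $T_f^2-1$. Hence $T_f\psi$ has norm $1+O(\hbar^\infty)$ and solves the eigenvalue equation up to $O(\hbar^\infty)$. It is orthogonal to $\psi$, because the matrix $T_f$ is imaginary and antisymmetric. So every level in $J$ has a neighbour at distance $O(\hbar^\infty)$. Levels near critical values form a negligible fraction, and Eq. (3) follows.

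Take $h_v$ close to $(\mathrm{Im}\,z_1z_2^*)^2$, let $J$ exclude a small interval around zero, and let $f$ be a smoothed sign of $\mathrm{Im}\,z_1z_2^*$. We obtain a non-empty open set $\mathcal U_1\subset\mathcal V$ on which
$$\liminf_{m\to\infty} Y_m(v,s)\ge0.4\qquad\text{for all } s>0. \tag{4}$$

## 4. Levels on Invariant Tori

In this section and the next, $d\ge2$. Vectors carry the maximum norm. A smooth function is *flat* on $\mathcal C$ if it vanishes to infinite order on $\mathcal C\times\mathbb T^d$.

We use the KAM theorem in the following form ([15]; see also Corollary 1.2 of Ref. [16] and its application there to elliptic points). Let $D$ be a compact convex domain and $Q$ a non-degenerate quadratic form. Let $g=\omega\cdot I+Q(I)+r(I,\theta)$, with $r$ real analytic on a fixed complex neighbourhood of $D\times\mathbb T^d$. Given $\epsilon>0$, let $\sup|r|$ be sufficiently small, independently of $\omega$. Then there are a canonical map $\phi$, a smooth function $K(I)$ and a compact set $\mathcal C$ in the interior of $D$, with $|D\setminus\mathcal C|<\epsilon$, such that
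$$g\circ\phi-K\ \text{is flat on }\mathcal C,\qquad |\nu\cdot\nabla K|\ge\kappa|\nu|^{-\sigma}\ \text{on }\mathcal C\quad(0\ne\nu\in\mathbb Z^d), \tag{5}$$
for some $\kappa,\sigma>0$. Moreover, $K''$ is within $\epsilon$ of $Q''$, and $\phi$ is $\epsilon$-close to the identity in $C^1$. The map has a generating function that is small in $C^2$. Cutting this function off makes $\phi$ a Hamiltonian diffeomorphism of $M$.

For $w\in\mathcal V$, let $[w](I)$ be the average of $h_w\circ\phi$ over $\theta$. We say that $v$ has a *regular region* $\mathcal C$ if there are a Hamiltonian diffeomorphism $\phi$, a compact convex $D$ in the interior of $\Delta$, a smooth $K$ and $w_1,\dots,w_d\in\mathcal V$ with these properties:

1. Eq. (5) holds for $g=h_v$, on a compact set $\mathcal C$ of positive volume in the interior of $D$.
2. $K(\mathcal C)$ contains no critical value of $h_v$.
3. On $D$, each of the maps $\nabla K$ and $([w_1],\dots,[w_d])$ has a Jacobian of the form $(1+e(I))G$, with $G$ constant and invertible and $\|e\|\le\frac12$.

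Property 2 can always be arranged by removing an arbitrarily small part of $\mathcal C$, because the level sets of $K$ have measure zero.

A first example is $h_v$ close to $\sum_{j=1}^l|z_j|^4$, which is a non-degenerate quadratic polynomial in $I$. We take for $D$ a slightly shrunk simplex and put $h_{w_j}=I_j$. The KAM theorem gives a non-empty open set $\mathcal U_0\subset\mathcal V$ whose members have a regular region with $|\mathcal C|\ge0.95\,|\Delta|$.

We now show that *almost every $v$ has a regular region or satisfies Eq. (3) with $\mu_v(J)>0$.* Call a critical point of $h_v$ good if its linearized frequencies obey $\nu\cdot\omega\ne0$ for $0<\sum|\nu_j|\le4$, and if the quadratic form $Q$ in its Birkhoff normal form is non-degenerate.

Let $\mathcal V_0$ be the subspace on which $z=(0,\dots,0,1)$ is critical. The product of the numbers $\nu\cdot\omega$ is a polynomial on $\mathcal V_0$. In the complexification of $\mathcal V_0$, the complement of its zero set is connected. There $\det Q$ is holomorphic and single-valued, since the normal form is unique up to permutations and signs of the actions. Neither function vanishes for $h=\sum_{j\le d}(\omega_jI_j+I_j^2)$ with non-resonant $\omega$. So the $v$ for which the point is not good form a null set in $\mathcal V_0$.

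For $\beta=2$, $\mathcal V_0$ has codimension $2d=\dim M$. Moving the point over $M$ by $U(l)$ therefore sweeps out a null set in $\mathcal V$, and almost surely all critical points are good. For $\beta=1$ the codimension is $d$, and the same argument with $O(l)$ covers all real critical points.

At a non-real $z$, the invariant polynomials $\mathrm{Re}\,z_iz_j^*$ and $(\mathrm{Im}\,z_iz_j^*)(\mathrm{Im}\,z_pz_q^*)$ define an immersion. Thus $v\mapsto dh_v(z)$ is onto, and by Sard's theorem the non-real critical points are almost surely non-degenerate. If $\beta=1$ and no global minimum is real, the global minima form finitely many conjugate pairs. Then Eq. (3) applies with $J$ at the bottom of the spectrum, and $f=\pm1$ near the two points of each pair.

Otherwise there is a good minimum, which is real if $\beta=1$. The Birkhoff chart around it extends, after restriction, to a Hamiltonian diffeomorphism $\phi_0$, and
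$$h_v\circ\phi_0=\min h_v+\omega\cdot I+Q(I)+O(|I|^{5/2}).$$
Put $I=aI'$, with $I'$ in a fixed ball inside the positive orthant, and divide by $a^2$. The perturbation is then $O(a^{1/2})$, so the KAM theorem applies for small $a$.

The polynomials $z_iz_j^*$ and $z_iz_jz_l^{*2}$ and their conjugates produce every quadratic form at the origin. For $\beta=1$ they produce every form that is even under conjugation, and this includes the normal-mode actions. Hence we can choose $w_j$ with $h_{w_j}\circ\phi_0=I_j+O(|I|^{3/2})$. Property 3 then holds for small $a$. This proves the assertion.

We turn to the quantization of a regular region. We treat at once all operators $H_{v+\hbar u}=H_v+\hbar H_u$ with $u\in\mathcal V$, $|u|\le2$. Conjugating with the unitary from (c), we reach for $j=1$ the form
$$A=\sum_{i<j}\hbar^i\big(K_i(\hat I)+T_{r_i}\big)+\hbar^jA_j. \tag{6}$$
Here $K_0=K$, the $r_i$ are flat, and $A_j$ is Toeplitz. Let $f=\sum_\nu f_\nu(I)e^{i\nu\cdot\theta}$ be the principal symbol of $A_j$, and put
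$$\chi=\Psi(I)\sum_{\nu\neq0}\frac{f_\nu(I)\,e^{i\nu\cdot\theta}}{i\,\nu\cdot\nabla K}\;\Theta\big(\kappa^{-1}|\nu|^{\sigma}\,\nu\cdot\nabla K\big).$$
The cutoff $\Psi$ is supported in $D$ and equals one near $\mathcal C$. The smooth even function $\Theta$ vanishes near zero and equals one outside $[-\frac12,\frac12]$. Each derivative of a term costs only a power of $|\nu|$, so $\chi$ is smooth. By Eq. (5), $\nabla K\cdot\partial_\theta\chi-(f-f_0)$ is flat.

We conjugate $A$ with $\exp(\pm i\hbar^{j-1}T_\chi)$ and use Taylor's formula and (a). With the proper sign, the symbol of order $\hbar^j$ becomes $f_0$ plus a flat function, and the lower orders are unchanged. This is Eq. (6) for $j+1$, with $K_j=\Psi f_0$. All coefficients are polynomials in $u$. In the first step, $f$ is $h_u\circ\phi$ plus a term independent of $u$. We stop at $j=2d+1$.

Let $\mathcal N$ be the set of $n$ for which $\hbar n$ lies within $\hbar^{1/2}$ of $\mathcal C$. It has $p\ge m^d|\mathcal C|$ elements. Under the measure $N|\langle z,m|n\rangle|^2dz$, the actions have a Dirichlet distribution whose $q$-th absolute moments about $\hbar n$ are $O(\hbar^{q/2})$. Eq. (2) thus gives $T_{r_i}|n\rangle=O(\hbar^\infty)$ for $n\in\mathcal N$. We obtain $p$ orthonormal approximate eigenvectors, with error $O(\hbar^{2d+1})$ and with the quasi-levels
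$$\lambda_n(u)=K(\hbar n)+\hbar\,[u](\hbar n)+\hbar\,k_1(\hbar n)+\hbar^2k_2(\hbar n,u;\hbar). \tag{7}$$
The functions $k_1,k_2$ and their derivatives are bounded uniformly in $\hbar$.

Collect these vectors in an isometry $X$, and put $H=H_{v+\hbar u}$ and $R=HX-X\,\mathrm{diag}(\lambda_n)$. The Hermitian matrix $H-RX^\dagger-XR^\dagger+XX^\dagger RX^\dagger$ has the columns of $X$ as exact eigenvectors. It differs from $H$ by at most $3\|R\|=O(N^{1/2}\hbar^{2d+1})$. By Weyl's inequality, *the $\lambda_n(u)$ can be matched one-to-one with $p$ levels of $H_{v+\hbar u}$, up to errors $o(\hbar^d)$.* By property 2, unfolding multiplies small distances between these levels by a factor between $c\hbar^{-d}$ and $C\hbar^{-d}$.

## 5. Small Spacings

Let $v$ have a regular region, and let $\langle\cdot\rangle$ denote the uniform average over $|u|\le1$. For $n\ne n'$ in $\mathcal N$, put $\nu=n-n'$ and $\delta(u)=\lambda_n(u)-\lambda_{n'}(u)$. Eq. (7) and property 3 give, for small $\hbar$,
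$$|\delta-K(\hbar n)+K(\hbar n')|\le C\hbar^2|\nu|,\qquad c\hbar^2|\nu|\le|\partial_{w_j}\delta|\le C\hbar^2|\nu|. \tag{8}$$
Here $\partial_{w_j}$ is the derivative in $u$ along $w_j$, and $j$ labels the largest component of $G\nu$.

We count close pairs. Fix $L>0$. By the second estimate, the fraction of $u$ with $|\delta|\le L\hbar^d$ is at most $CL\hbar^{d-2}/|\nu|$. By the first, this fraction is zero unless
$$|K(\hbar n)-K(\hbar n-\hbar\nu)|\le C(1+L)\hbar^2|\nu|.$$
For fixed $\nu$, property 3 for $\nabla K$ provides a coordinate direction along which $K(\hbar n)-K(\hbar n-\hbar\nu)$ is monotonic in $n$, with steps of at least $c\hbar^2|\nu|$. So at most $C(1+L)m^{d-1}$ values of $n$ contribute. Since $\sum_{0<|\nu|\le\eta m}|\nu|^{-1}\le C(\eta m)^{d-1}$, we find for $0<\eta\le1$
$$\big\langle\#\{(n,n'):0<|\nu|\le\eta m,\ |\delta|\le L\hbar^d\}\big\rangle\le CL(1+L)\,\eta^{d-1}N. \tag{9}$$

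For $v\in\mathcal U_0$, the unmatched levels are end points of at most $(0.1+o(1))N$ spacings. Any other unfolded spacing below $s$ yields a pair in Eq. (9), with $\eta=1$ and $L=Cs$. Hence
$$\limsup_{m\to\infty}\langle Y_m(v+\hbar u,s)\rangle\le0.1+Cs\qquad(v\in\mathcal U_0,\ 0<s\le1). \tag{10}$$

The same count also gives a lower bound, for any regular region. For each $u$, order the quasi-levels and group them into $\lfloor p/2\rfloor$ disjoint consecutive pairs. They lie in a bounded interval. For a large fixed $L$, at least $p/3$ of the pairs therefore have $|\delta|\le L\hbar^d$. We fix $\eta$ so small that the bound (9) is below $p/12$. On average, at least $p/4$ disjoint pairs then satisfy both $|\delta|\le L\hbar^d$ and $|\nu|>\eta m$.

Such a pair crosses nearby. Along the line $u+tw_j$, its difference $\delta$ changes monotonically at a rate between $c\eta\hbar$ and $C\hbar$. It vanishes at some $|t|\le t_0/2$, where $t_0=2L\hbar^{d-1}/(c\eta)$. For $s\le1$, it stays below $s\hbar^d$ on a subinterval of $[-t_0,t_0]$ of length at least $c's\hbar^{d-1}$.

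Now choose $j$ uniformly in $\{1,\dots,d\}$ and $t$ uniformly in $[-t_0,t_0]$. At the point $u+tw_j$, each of our pairs is within $s\hbar^d$ with probability at least $c''s$. The pairs are disjoint, so the mean number of quasi-levels with a neighbour within $s\hbar^d$ is at least $c''sp/2$. Because $t_0\to0$, the distribution of $u+tw_j$ differs from that of $u$ by $o(1)$ in total variation. Passing to the matched levels and unfolding, we obtain
$$\liminf_{m\to\infty}\langle Y_m(v+\hbar u,s)\rangle\ge c(v)\,s\qquad(0<s\le1), \tag{11}$$
with $c(v)>0$. We take the largest such constant, which is measurable in $v$.

It remains to remove the average over $u$. Translations are continuous in $L^1$, and $0\le Y_m\le1$. For every Borel set $B\subset\mathcal V$, therefore,
$$\int_B\langle Y_m(v+\hbar u,s)\rangle\,d\mathbb P-\int_BY_m(v,s)\,d\mathbb P\to0. \tag{12}$$
Let $B$ consist of members with $c(v)>0$. Eqs. (11) and (12) and Fatou's lemma, used in both directions, give
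$$\int_B\limsup_m Y_m\,d\mathbb P\ \ge\ \liminf_m\int_BY_m\,d\mathbb P\ \ge\ s\int_Bc(v)\,d\mathbb P .$$
As $B$ is arbitrary, Eq. (1) holds almost everywhere on this set for rational $s$, and by monotonicity for all $s$. For the remaining members it follows from Eq. (3). The Wigner–Dyson law gives $[0,s]$ the weight $O(s^{\beta+1})$. *This proves (A) for $l\ge3$.*

Finally, let $\beta=1$. Eqs. (10) and (12) and dominated convergence show that, for a small fixed $s$, the mean of $Y_m(v,s)$ over $\mathcal U_0$ is eventually below $0.2$. Choose a continuous $g$ with $1_{[0,s/2]}\le g\le1_{[0,s]}$ on $[0,\infty)$. The mean of $\int g\,dP_m$ is eventually below $0.2$ on $\mathcal U_0$, and by Eq. (4) above $0.3$ on $\mathcal U_1$. Both sets have positive probability, so the variance stays bounded away from zero. *This proves (B) for $l\ge3$.*

## 6. Two Single-Particle States

For $l=2$, $M$ is a sphere of unit area. Let $J$ be a maximal interval of regular values in the range of $h=h_v$. For $E\in J$, the level set consists of ovals $\gamma_j$. Let $A_j(E)$ be the area bounded by $\gamma_j$ on the side where $h$ decreases. The periods $\tau_j=A_j'=\oint_{\gamma_j}dt>0$ add up to $\rho_v$. They are analytic in $(E,v)$.

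We use the Bohr–Sommerfeld theorem for Toeplitz operators [17]; see Ref. [18] for the spin formulation. On compact subintervals of $J$, the levels coincide up to $O(\hbar^2)$, with multiplicities, with the solutions of
$$\vartheta_j(E)\equiv(m+1)A_j(E)-\tfrac12\oint_{\gamma_j}\mathcal Lh\,dt-\tfrac12\in\mathbb Z. \tag{13}$$
Here $\mathcal L$ is the Laplacian with eigenvalues $\ell(\ell+1)$. Each oval produces a picket fence of relative density $y_j=\tau_j/\rho_v$. For $\beta=1$, ovals that are mirror images under $z\to z^*$ produce the same fence. From now on $j$ labels the fences, with each mirror pair counted once.

The statistics depend on whether the phases $\vartheta_j$ are independent. This is governed by the lattice of resonances
$$\mathcal R_J=\Big\{n\ \text{integer}:\ \sum_jn_j\tau_j(E)=0\ \text{for all }E\in J\Big\}.$$
We show that, *almost surely, each $\mathcal R_J$ has rank at most one, and its non-zero vectors have no zero entry.*

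Put $\zeta=z_1/z_2$, replace $\zeta^*$ by an independent variable $\xi$, and write $h-E=f(\zeta,\xi)/q^k$ with $q=1+\zeta\xi$. The polynomial $f$ has bidegree $(k,k)$ and corresponds to $v-E\in\mathcal V$. By Bertini's theorem, the complex curve $\Gamma=\{f=0\}\subset\mathbb{CP}^1\times\mathbb{CP}^1$ is smooth for generic $f$. It then has genus $(k-1)^2$, and its holomorphic differentials are $P\,d\zeta/\partial_\xi f$ with $P$ of bidegree at most $(k-2,k-2)$. The area form is $(i/2\pi)\,d\zeta\wedge d\xi/q^2$, so
$$dt=\pm\frac{i}{2\pi}\,\frac{q^{k-2}\,d\zeta}{\partial_\xi f}. \tag{14}$$

Cover the set of smooth curves by countably many balls. On each ball, each function $n\cdot\tau$ is analytic, so it vanishes either identically or on a null set. By Fubini's theorem, for almost every $v$ we can choose $E\in J$ such that $\Gamma$ is smooth and $f$ avoids all these null sets. If $n\in\mathcal R_J$, then $n\cdot\tau$ vanishes identically near this $f$.

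Orient the ovals by $dt>0$. Put $\gamma=\sum n_j\gamma_j$ for $\beta=2$. For $\beta=1$ put $\gamma=\sum n_j(\gamma_j+\gamma_j^*)$, where $\gamma_j^*$ is the mirror oval. We transform $f$ by a matrix $S\in SL(2,\mathbb C)$ near the identity, acting as $S$ on $\zeta$ and as its complex conjugate on $\xi$. For $\beta=1$ we take $S$ real. The new polynomial is again admissible, so its combination $n\cdot\tau$ vanishes. Undoing the substitution in Eq. (14) gives
$$\oint_\gamma q_S^{\,k-2}\,d\zeta/\partial_\xi f=0,$$
where $q_S$ is the transform of the form $q$ by $S^{-1}$.

The positive multiples of the $q_S$ fill an open set of Hermitian forms, or of real symmetric forms if $\beta=1$. By polarization, the powers $q_S^{k-2}$ span all $P$ for $\beta=2$, and all $P$ symmetric in $(\zeta,\xi)$ for $\beta=1$. In the latter case, the exchange $\zeta\leftrightarrow\xi$ preserves $\Gamma$, reverses $d\zeta/\partial_\xi f$, and maps $\gamma$ to $-\gamma$. The periods with antisymmetric $P$ therefore vanish as well.

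All holomorphic periods of $\gamma$ are thus zero, and $\gamma$ is a boundary in $\Gamma$. By Klein's classical theorem, removing the ovals from $\Gamma$ leaves either one piece, or two pieces that both border on every oval. In the first case $\gamma=0$. In the second, $\gamma$ is a multiple of the boundary of one piece, which contains each oval with coefficient $\pm1$. This proves the assertion. Conversely, whenever the ovals divide $\Gamma$, Stokes' theorem shows that a signed sum of all their periods vanishes.

We describe $P_m$ by the convex function $\mathcal E_m(s)=\int(s'-s)_+P_m(ds')$, from which it is recovered by differentiation. Up to $o(1)$, $\mathcal E_m(s)$ is the probability that $(x,x+s]$ contains no unfolded level, for $x$ uniform in $[0,N]$. The corresponding energy has distribution $\mu_v$. Across this interval $\vartheta_j$ advances by $y_js+o(1)$. Up to errors of vanishing probability, the interval is therefore empty when every fractional part $\{\vartheta_j\}$ is below $1-y_js$.

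For $n\notin\mathcal R_J$, the function $n\cdot A$ is analytic and non-constant. By the Riemann–Lebesgue lemma, $e^{2\pi i\,n\cdot\vartheta(E)}$ tends weakly to zero. By Weyl's criterion, the phases become uniformly distributed on the torus, subject only to the values of $n\cdot\vartheta(E)$ for $n\in\mathcal R_J$. Hence, almost surely,
$$\mathcal E_m(s)=\sum_J\int_J\mu_v(dE)\sum_{n\in\mathcal R_J}e^{2\pi i\,n\cdot\vartheta(E)}\prod_j\int_0^{(1-y_js)_+}e^{-2\pi i\,n_jx}\,dx+o(1). \tag{15}$$
A resonance has at least two non-zero entries, because $\tau_j>0$. Each single phase is thus uniform, and the series converges absolutely and uniformly.

For $n\in\mathcal R_J$, $n\cdot A$ is constant on $J$. The particle number enters Eq. (15) only through the factors $e^{2\pi im\,n\cdot A}$, so the result is quasi-periodic in $m$. Without resonances it reduces to $\int\mu_v(dE)\prod_j(1-y_js)_+$, the superposition rule [13] applied to picket fences.

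By Harnack's bound there are at most $r=(k-1)^2+1$ ovals, so some $y_j\ge1/r$. Thus $\mathcal E_m(s)\to0$ for $s>r$, whereas the Wigner–Dyson law has unbounded support. *This proves (A) for $l=2$.*

To prove non-ergodicity we compare two open sets. Put $x_3=2I_1-1$. For $h_v$ near $x_3$ there is a single oval, and $\mathcal E_m(1)\to0$.

For $h_v$ in a small neighbourhood $\mathcal U$ of $x_3^2$, there is a fixed compact interval $J'$ with $\mu_v(J')>1-\epsilon$ that carries two ovals, with $|y_j-\frac12|<\epsilon$. For $\beta=1$, each is its own mirror image. Raising $E$ increases both areas, while adding a multiple of $x_3$ to $h_v$ changes them in opposite directions. So $(E,v)\mapsto(A_1,A_2)$ has rank two, and the two phases become independent and uniform on $J'\times\mathcal U$. The mean of $\mathcal E_m(1)$ over $\mathcal U$ therefore has lower limit at least $(1-\epsilon)(\frac12-\epsilon)^2$. Since $\mathcal E_m(1)=1-\int\min(s,1)\,dP_m+o(1)$, *this proves (B) for $l=2$ and both values of $\beta$.*

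For $k=2$, the curve $\Gamma$ is a torus. Two ovals are disjoint and have non-zero periods, so they are homologous up to sign, and $\tau_1=\tau_2$ exactly. Overlapping fences thus have the same spacing, which accounts for the pattern in Fig. 4 of Ref. [3].

For $v\in\mathcal U$ and $E\in J'$, their relative shift is $\vartheta_1-\vartheta_2=(m+1)a+b(E)$, with $a=A_1-A_2$ independent of $E$. The function $b$ vanishes for $h=x_3^2$ by symmetry, so $|b|<\epsilon$ if $\mathcal U$ is small. As $a$ is analytic and non-constant in $v$, it is almost surely irrational. Two fences of spacing two with phase shift $\varphi\in[0,1]$ have $\mathcal E(1)=|\varphi-\frac12|$. Therefore $\mathcal E_m(1)$ comes within $O(\epsilon)$ of both $0$ and $\frac12$ infinitely often, and $P_m$ has no limit. *This completes the proof of (C).* A related absence of a large-$m$ limit was found in Ref. [19] for a special interaction with $k=2$, the Lipkin–Meshkov–Glick model.

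## 7. Large Rank

We keep $l=2$ and put $y_*(E)=\max_jy_j$. Even at a resonance, the phases are independent once any one fence is omitted. Omitting it changes a gap probability by at most $sy_*$. Also, $|e^{-y}-(1-y)_+|\le y^2/2$. Eq. (15) therefore gives
$$\limsup_{m\to\infty}\Big|\mathcal E_m(s)-\int\mu_v(dE)\,e^{-s\sum_jy_j}\Big|\le\Big(2s+\frac{s^2}2\Big)\int\mu_v(dE)\,y_*. \tag{16}$$
Let $\tau(z)$ be the period of the oval through $z$, and let $y(z)=\tau(z)/\rho_v(h_v(z))$. Then $(\int y_*\,d\mu_v)^2\le\int y(z)\,dz$. We show that $y(z)\to0$ in probability as $k\to\infty$, for uniformly distributed $z$.

The covariance of $h_v$ is
$$\overline{h_v(z)h_v(z')}=|\langle z|z'\rangle|^{2k}+\delta_{\beta1}|\langle z^*|z'\rangle|^{2k}.$$
Magnify the neighbourhood of a non-real point by $\sqrt k$. The covariance converges, with all derivatives, to $e^{-|\zeta-\zeta'|^2}$. So $h_v$ converges in distribution, locally in $C^2$, to the Bargmann–Fock field $F$.

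Almost surely, all connected components of $\{F\ge0\}$ and of $\{F\le0\}$ are bounded [20]. Hence every level line is bounded. The field is analytic, so its critical level sets have total area zero. By stationarity, $F(0)$ is almost surely a regular value, and the level line through the origin is a smooth closed loop. Such a loop is stable under small perturbations in $C^2$. In probability, the oval through $z$ therefore has diameter $O(k^{-1/2})$ and period $O(k^{-1})$.

The denominator of $y(z)$ is not small. For each $v$, the area where $|h_v|\le L$ and $\rho_v(h_v)<\epsilon$ is at most $2L\epsilon$, and $h_v(z)$ has variance at most two. It follows that $y(z)\to0$, and the right-hand side of Eq. (16) tends to zero in probability.

For $\beta=2$ we have $\sum_jy_j=1$. For $\beta=1$, a small oval around a non-real point differs from its mirror image, so $\sum_jy_j\to\frac12$ in probability. In both cases,
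$$\limsup_{m\to\infty}\big|\mathcal E_m(s)-e^{-\beta s/2}\big|\to0\quad\text{in probability as }k\to\infty .$$
By convexity the derivatives converge as well, and $P_m((s,\infty))$ tends to $\frac\beta2e^{-\beta s/2}$ for $s>0$. The missing weight $\frac12$ for $\beta=1$ sits at $s=0$. *This proves (D).* It is in keeping with the exponential tail seen in Ref. [7].

## 8. Conclusions

In the dense limit, the non-ergodicity of the Bosonic embedded ensembles extends from the low moments to the scale of single level spacings. The unfolded spacing distribution does not self-average in the BEGOE($k$) for any $l\ge2$, nor in the BEGUE($k$) for $l=2$. For all $k,l\ge2$, almost every member of either ensemble violates Wigner–Dyson statistics. For $l=2$ the spacing distribution is known explicitly. Its fences are independent apart from mirror symmetry and at most one resonance at each energy, and they merge into a Poisson spectrum as $k$ grows.

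We have not proved non-ergodicity of $P_m$ for the BEGUE($k$) with $l\ge3$, because our argument there uses time-reversal doublets. We also have no estimate of the constant $c$ in Eq. (1). It may decrease rapidly with $l$, so the result does not conflict with the simulations of Ref. [5]. Our methods give no information on the levels associated with chaotic motion.

## References

[1] T. Guhr, A. Müller-Groeling and H. A. Weidenmüller, Phys. Rep. **299** (1998) 189.

[2] K. K. Mon and J. B. French, Ann. Phys. (N.Y.) **95** (1975) 90.

[3] T. Asaga, L. Benet, T. Rupp and H. A. Weidenmüller, Europhys. Lett. **56** (2001) 340; cond-mat/0107363.

[4] T. Asaga, L. Benet, T. Rupp and H. A. Weidenmüller, Ann. Phys. (N.Y.) **298** (2002) 229.

[5] K. Patel, M. S. Desai, V. Potbhare and V. K. B. Kota, Phys. Lett. A **275** (2000) 329; N. D. Chavda, V. Potbhare and V. K. B. Kota, Phys. Lett. A **311** (2003) 331.

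[6] L. Benet, C. Jung and F. Leyvraz, J. Phys. A **36** (2003) L217.

[7] S. Hernández-Quiroz and L. Benet, Phys. Rev. E **81** (2010) 036218; arXiv:0911.4702.

[8] A. I. Shnirelman, Usp. Mat. Nauk **30**, no. 4 (1975) 265.

[9] M. Vyas and V. K. B. Kota, J. Stat. Mech. (2019) 103103; J. Tall and S. Tomsovic, arXiv:2604.14522.

[10] Y. Colin de Verdière, Invent. Math. **43** (1977) 15; G. Popov, Ann. Henri Poincaré **1** (2000) 223 and 249.

[11] S. Gomes and A. Hassell, *Semiclassical scarring on tori in KAM Hamiltonian systems*, arXiv:1811.11346.

[12] P. Sarnak, CMS Conf. Proc. **21** (1997) 181.

[13] M. V. Berry and M. Robnik, J. Phys. A **17** (1984) 2413.

[14] L. Boutet de Monvel and V. Guillemin, *The Spectral Theory of Toeplitz Operators* (Princeton, 1981); S. Zelditch, Ann. Inst. Fourier **47** (1997) 305; L. Charles, Commun. Math. Phys. **239** (2003) 1.

[15] J. Pöschel, Commun. Pure Appl. Math. **35** (1982) 653.

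[16] G. Popov, Ergodic Theory Dynam. Systems **24** (2004) 1753; math/0305264.

[17] L. Charles, Commun. Partial Differential Equations **28** (2003) 1527; J. Symplectic Geom. **4** (2006) 171, math/0602167.

[18] A. Garg and M. Stone, Phys. Rev. Lett. **92** (2004) 010401.

[19] P. Ribeiro, J. Vidal and R. Mosseri, Phys. Rev. Lett. **99** (2007) 050402; Phys. Rev. E **78** (2008) 021106.

[20] K. S. Alexander, Ann. Probab. **24** (1996) 1653; A. Rivera and H. Vanneuville, Ann. H. Lebesgue **3** (2020) 169, arXiv:1711.05012.
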